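\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}

\title{Unitary representations of finite groups over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
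We prove a unitary form of Brauer's splitting field theorem: every complex
representation of a finite group of exponent $n$ is equivalent to one by unitary
matrices with entries in $\Q(\zeta_n)$. Under the generalised Riemann hypothesis,
and for $n$ not a prime power or twice one, we compute such matrices from the
generators of an irreducible representation in expected polynomial time.
On the way we give, under the same hypothesis, a polynomial time algorithm
for the norm equation $x\overline{x}=\mu$, with $\mu$ factored, in cyclotomic
fields of unbounded degree.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite group whose exponent divides $n$, and
$F:=\Q(\zeta_n)$, $E:=F\cap\R$. A complex representation of $G$ has two classical
normalisations. By Brauer's theorem \cite[(10.3)]{Is} its matrices can be given
entries in $F$, and by averaging an inner product they can be made unitary.
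The second normalisation extracts square roots, and so it spoils the first.
Pasechnik \cite{Pa} proved that Brauer's theorem is compatible with reality:
an irreducible character of Frobenius--Schur indicator $1$ is afforded by an
$E$-representation. Our main result is that it is also compatible with unitarity.
We write $A^*:=\overline{A}^\top$.

\begin{theorem}\label{mainthm}
Every complex representation of $G$ is equivalent to a representation
$\rho:G\to\GL_d(F)$ with $\rho(g)^*\rho(g)=I$ for all $g\in G$.
\end{theorem}

Let $\rho$ be an irreducible $F$-representation of even degree, and $\Sigma$ the
matrix of an invariant Hermitian form. The content of Theorem~\ref{mainthm} is that
the \emph{norm equation}
\begin{equation}\label{normeq}
x\overline{x}=\mu,\qquad x\in F,
\end{equation}
is solvable for $\mu=\det\Sigma$. We reduce to quasisimple groups, and then use the
classification of finite simple groups. A prime at which \eqref{normeq} has no local
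solution satisfies a strong congruence condition. Apart from a few cases of small rank,
quadratic reciprocity turns this condition into the statement that $\rho$ is induced
from a parabolic subgroup of a group of Lie type.

\paragraph{Remark.} Reality and unitarity cannot be had at the same time: for $G=S_3$
one has $E=\Q$, and no orthogonal $2\times2$ matrix over $\Q$ has order $3$.
If $4\mid n$, however, Theorem~\ref{mainthm} gives orthogonal matrices over $E$ for every
real irreducible representation that is not absolutely irreducible. If $8\mid n$, it shows
that the Fourier transform of $G$, with entries $\sqrt{\chi(1)/|G|}\,\rho_\chi(g)_{ij}$,
can be taken to be a unitary matrix over $F$.

\medskip
The other two results make Theorem~\ref{mainthm} effective. In algorithms $n\geq3$ is given
in unary, elements of $F$ by their rational coordinates, and ideals by $\Z$-bases.
GRH is the Riemann hypothesis for Hecke $L$-functions. A Hermitian form over $F$ is
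called \emph{positive} if it is positive definite under every embedding of $F$
in $\mathbb{C}$.

\begin{theorem}\label{compthm}
Assume GRH, and let $n$ be neither a prime power nor twice one.
Given the images of generators of $G$ under an irreducible
$\rho:G\to\GL_d(F)$, one can find $Q\in\GL_d(F)$ such that $Q^{-1}\rho(G)Q$ consists of
unitary matrices, in expected time polynomial in the length of the input.
\end{theorem}

The order of $G$ may be exponential in the length of the input, and no large integers
are factored. Theorem~\ref{compthm} rests on the following general statement.

\begin{theorem}\label{formthm}
Assume GRH. Let a positive Hermitian matrix $\Sigma\in M_d(F)$ be given, together with a
fractional ideal $\mf a$ of $F$ such that $\mf a\overline{\mf a}=(\det\Sigma)$.
If $d>1$, let $n$ be neither a prime power nor twice one.
Then $Q\in\GL_d(F)$ with $Q^*\Sigma Q=I$ can be found in expected polynomial time.
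For $d=1$ the algorithm is deterministic.
\end{theorem}

If $Q$ exists then so does $\mf a$, and $\mf a$ can be read off from the prime
factorisation of $(\det\Sigma)$. Thus the case $d=1$ solves \eqref{normeq} in polynomial
time once $(\mu)$ is factored. This equation is the step that the algorithm of
\cite{Pa} leaves to general number-theoretic methods.

\section{Proof of Theorem~\ref{mainthm}}

For $n\leq2$ the group $G$ is abelian and there is nothing to prove. We assume $n\geq3$.
Doubling an odd $n$ does not change $F$, so in this section we also take $n$ even.
Then all roots of unity in $F$ have order dividing $n$.

Call an $FG$-module, or its character, \emph{unitary} if it has an invariant positive form
with an orthonormal basis. This property passes to direct sums, tensor products and induced
modules, and linear characters have it. By Brauer's theorem we must show that all simple
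$FG$-modules are unitary.

Put $\cN:=\{x\overline{x}\mid x\in F^\times\}$. It contains the squares of $E^\times$, and,
by quadratic Gauss sums, the odd primes dividing $n$. By Landherr's theorem \cite{La},
a positive form has an orthonormal basis if and only if its determinant lies in $\cN$.
A simple module $V$, with character $\chi$ of degree $d$, has an invariant positive form
$\Sigma$, unique up to a totally positive factor from $E$. If $d$ is odd, multiplying $\Sigma$
by $\det\Sigma$ shows that $V$ is unitary. If $d$ is even, the class
\[
\delta(\chi):=\det\Sigma\in E^\times/\cN
\]
depends only on $\chi$, and $V$ is unitary if and only if $\delta(\chi)=1$.

\begin{lemma}\label{reduction}
Theorem~\ref{mainthm} holds for solvable groups. If it is false, then it fails for a faithful
primitive irreducible character of a quasisimple group $G$, with $n$ the exponent of $G$.
\end{lemma}
\begin{proof}
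Fix $n$, and take a counterexample $(G,V)$ with $d=\dim V$ minimal, and then with $|G|$ minimal.
It is simple, faithful and primitive. Let $N$ be a proper normal subgroup. By primitivity, $V_N$
is a multiple of a simple $FN$-module $U$. If $V_N=U$, then $N$-invariant Hermitian forms
are $G$-invariant, and $V$ is unitary by the minimality of $|G|$. So $\dim U<d$.

Suppose $\dim U>1$. Let $\hat G$ be the group of pairs $(g,P)\in G\times\GL(U)$ such that
$\det P$ is a root of unity and $P(xu)=(gxg^{-1})Pu$ for $x\in N$, $u\in U$.
For $g\in G$, the character of $U$ extends to $N\langle g\rangle$, by \cite[(11.22)]{Is},
and the extension is realisable over $F$. Hence there is $(g,P_0)\in\hat G$ with $P_0^n=1$.
Any other $(g,P)\in\hat G$ has $P=\lambda P_0$ with $\lambda\in F$, and taking determinants
shows that $\lambda$ is a root of unity. So $\hat G$ is a finite central extension of $G$,
and its exponent still divides $n$. It acts on $U$ by $P$, and on
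$U':=\operatorname{Hom}_N(U,V)$ by $w\mapsto gwP^{-1}$, and $V\cong U\otimes U'$.
Both factors have dimension less than $d$, so $V$ is unitary, a contradiction.

Thus $\dim U=1$. Every proper normal subgroup of the nonabelian group $G$ is therefore central,
and $G$ is quasisimple. It remains a counterexample when $n$ is replaced by its exponent.
Starting from a solvable group, the argument meets only solvable groups, which proves the
first claim.
\end{proof}

Splitting a module into an orthogonal sum of simple ones, we obtain the following.
\begin{itemize}
\item[($*$)] Let $H$ be solvable, of exponent dividing $n$. If all simple constituents of an
$FH$-module have even dimension, then every $H$-invariant positive form on it has
determinant in $\cN$.
\end{itemize}

Next we locate the possible obstructions. A character is \emph{$p$-rational} if its values
lie in a cyclotomic field of conductor prime to $p$.

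\begin{lemma}\label{local}
Let $V=F^d$ be simple, with $d$ even, character $\chi$ and invariant positive form $\Sigma$.
\begin{itemize}
\item[(a)] Let $\cL\subset V$ be a $G$-invariant $\Z[\zeta_n]$-lattice of rank $d$. Let $\mf d$
be the ideal generated by the inner products of vectors of $\cL$, and $\mf v$ the ideal generated
by the determinants of $d$-tuples of such vectors. Put $\mf a:=\mf d^{d/2}\mf v^{-1}$. Then
$(\det\Sigma)$ and $\mf a\overline{\mf a}$ agree at all primes not dividing $n$.
\item[(b)] Suppose that $n$ has two distinct odd prime divisors and that $\chi$ is not unitary.
Then $n=p^am$ for a prime $p\nmid m$ and some $a\geq1$, such that
\begin{equation}\label{inert}
p^j\equiv-1\pmod m\qquad\text{for some $j$,}
\end{equation}
and $\det\Sigma$ has odd valuation at a prime of $F$ above $p$.
If $p$ is odd, then $\chi$ is not $p$-rational.
\end{itemize}
\end{lemma}
\begin{proof}
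(a) At a prime not dividing $|G|$ the reduction of $\cL$ is simple, so locally all invariant
lattices are proportional. The dual lattice of $\cL$ therefore agrees there with $\mf d^{-1}\cL$.
Comparing determinant ideals gives $(\overline{\mf v}\det\Sigma)^{-1}=\mf d^{-d}\mf v$ at that
prime, and $\overline{\mf d}=\mf d$.

(b) The extension $F/E$ is unramified at all finite primes, and $\det\Sigma$ is totally positive.
By Hasse's norm theorem, $\det\Sigma$ has odd valuation at a prime that is inert in $F/E$.
By (a) this prime lies above some $p\mid n$. Inertness means that complex conjugation lies in the
decomposition group of $p$, which is \eqref{inert}.

For odd $p$, Fong's theorem \cite[(10.13)]{Is} states that all Schur indices of $G$ over
$\Q(\zeta_m)$ equal $1$. So a $p$-rational $\chi$ is realisable over $\Q(\zeta_m)$, and
$\delta(\chi)$ has a representative in this field. Its valuations at the primes of $F$ above $p$
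are multiples of the ramification index $p^{a-1}(p-1)$, which is even.
\end{proof}

Three families of groups are easiest to treat directly. We use the well-known character
tables of $\SL_2(q)$, $\GL_3(q)$ and $\GU_3(q)$; for the last see \cite{En}.

\begin{lemma}\label{small}
If $G$ is a quasisimple quotient of $\SL_2(q)$, $\SL_3(q)$ or $\SU_3(q)$,
then every faithful $\chi\in\Irr(G)$ is unitary.
\end{lemma}
\begin{proof}
We may assume that $\chi(1)$ is even. Write $B$ for a Borel subgroup and $U$ for its
unipotent radical.

If $G=\SL_2(q)$ with $q$ even, then $\chi$ is afforded by the deleted permutation module
on $q+1$ points, with determinant $q+1\in\cN$. If $G=\SL_2(q)$ with $q$ odd, then all constituents
of $\chi$ on a quaternion subgroup of order $8$ have degree $2$, and ($*$) applies.
If $G=\PSL_2(q)$ with $q$ odd, then either $\chi$ is monomial of degree $q+1$, or it has degree
$q-1$. In the latter case it has indicator $1$ \cite{Ja}, so it is realisable over $E$
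by \cite{Pa}. Complex conjugation then pairs off the weight spaces of $U$, since $|U|$ is odd
and the trivial weight does not occur. The weight spaces are mutually orthogonal, so
$\delta(\chi)$ is represented by a square in $E$.

In the other two cases let $\tilde G$ be $\GL_3(q)$ or $\GU_3(q)$, and take
$\tilde\chi\in\Irr(\tilde G)$ above $\chi$. The exponents of $\tilde G$ and $G$ differ by a power of
$3$, and $3$ divides $|G|$. So $F$ has to be enlarged by an extension of odd degree only,
which does not affect whether $\delta(\chi)=1$. The module of $\tilde\chi$ is an orthogonal sum
of one or three $\tilde G$-translates of the module of $\chi$. Hence
$\delta(\tilde\chi)=\delta(\chi)$, and it suffices to consider $\tilde\chi$.

For $\GL_3(q)$, the character $\tilde\chi$ is induced from a linear character or from a
character of a Levi subgroup $\GL_2(q)\times\GL_1(q)$ through a parabolic subgroup, or is cuspidal,
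or is a unipotent character times a linear one. Cuspidal characters of general linear groups
restrict to irreducible monomial characters of the stabiliser of a nonzero vector \cite{Ge},
so they are unitary. Unipotent characters of $\GL_2(q)$ and $\GL_3(q)$ are realisable over $\Q$.
They are unitary by Lemma~\ref{local}(b), as $4\mid n$ and so every prime dividing $n$ has even
ramification index in $F$. The remaining characters of $\GL_2(q)$, up to linear factors, are
monomial. This covers all cases.

For $\GU_3(q)$, the irreducible characters of $B$ that are nontrivial on $U$ have degree
$q^2-1$ or $q^2-q$. Thus ($*$) settles all cuspidal characters if $q$ is odd. It also settles those
of even degree if $q$ is even, as that degree is $q^2-q$. Any other simple module $V$ is
a summand of some $\Ind_B^{\tilde G}\lambda$, with $\lambda$ linear. Give this module its standard
form. We may assume that it is reducible. Then it is $V\perp V'$, the two dimensions being
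$q^3$ and $1$, or $q(q^2-q+1)$ and $q^2-q+1$. As $\dim V$ is even, $V'$ is the smaller summand.
The space $(V')^U$ is a line, and ($*$) applies to its complement in $V'$. This line is spanned by
the projection $v$ of a standard basis vector. All diagonal entries of the projection onto $V'$
are equal, so $(v,v)=\dim V'/(q^3+1)$. Here $q$ is even, so this number is a product of powers of
odd primes dividing $n$, and lies in $\cN$. Hence the determinant of $V'$, and therefore that
of $V$, lies in $\cN$.
\end{proof}

Let $\bG$ be a simple, simply connected algebraic group, with Weyl group $W$ and a Steinberg
endomorphism $\sigma$. Let $q$ be the usual parameter of $\bG^\sigma$. For the Ree groups we take
$q$ to be the integer in the notation ${}^2G_2(q)$, ${}^2F_4(q)$.

\begin{lemma}\label{dichotomy}
Let $p\geq5$ be a prime with $p\mid q-1$ and $p\nmid|W|$. Then every $\chi\in\Irr(\bG^\sigma)$
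is $p$-rational or is induced from a proper parabolic subgroup.
\end{lemma}
\begin{proof}
We first show that the centraliser of a $\sigma$-fixed $p$-element $x\neq1$ is a Levi complement of
a proper $\sigma$-stable parabolic subgroup. The argument applies equally to the dual group $\bG^*$.

The index of a Borel subgroup of $\bG^\sigma$ is a sum of $|W^\sigma|$ powers of $q$, so it is prime
to $p$. We may thus assume that $x$ lies in a $\sigma$-stable maximal torus $\bT$ of a
$\sigma$-stable Borel subgroup. If $x$ has order $p^k$, view it as an element of $Y/p^kY$, where $Y$
is the cocharacter lattice of $\bT$. Put $c:=q$, or $c:=\sqrt q$ for the Suzuki and Ree groups, and
let $R\subset\R$ be the localisation of $\Z[c]$ at the prime $(p,c-1)$. On $Y\otimes R$ we have
$\sigma=c\phi$, where $\phi$ has order at most $3$ and normalises $W$.
On $Y\otimes R/p^kR=Y/p^kY$ the scalar $c$ has $p$-power order, so $\phi$ acts there as a power of
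$\sigma$, and fixes $x$.

The stabiliser $S$ of $x$ in $W\langle\phi\rangle$ has order prime to $p$. Averaging a lift of
$x$ over $S$ gives a lift $v\in Y\otimes R$ whose stabiliser is $S$. Consequently a root is trivial
on $x$ if and only if it vanishes on $v$, since both conditions say that its reflection lies in $S$.
Also $S\cap W$, being the stabiliser of a real vector, is generated by reflections. So $C_\bG(x)$ is
the Levi complement of the parabolic subgroup defined by $v\neq0$. This subgroup is $\sigma$-stable,
as $\sigma v=cv$.

Let $\chi$ lie in the Lusztig series of the semisimple element $s$ of the dual group.
If $p$ divides the order of $s$, then $C_{\bG^*}(s)$ lies in such a Levi complement. In that case
Harish-Chandra induction from the dual Levi subgroup is a bijection between the two series of $s$
\cite[Theorem~3.3.22]{GM}, and $\chi$ is induced as claimed.

Otherwise let $g=xy\in\bG^\sigma$ have $p$-part $x\neq1$ and $p'$-part $y$. Put $\bL:=C_\bG(x)$, and
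let $\psi$ be the Harish-Chandra restriction of $\chi$ to $\bL^\sigma$. The element $g$ centralises
no nontrivial element of the unipotent radical $U$ of the finite parabolic subgroup.
So all elements of $gU$ are conjugate, and $\chi(g)=\psi(g)$. The constituents of $\psi$ lie in series
of conjugates of $s$ \cite[Sect.~3.3]{GM}, so their central characters have order prime to $p$.
As $x$ is central in $\bL$, we get $\chi(g)=\psi(y)$. Hence $\chi$ is $p$-rational.
\end{proof}

Suppose now that Theorem~\ref{mainthm} is false, and take $G$, $\chi$ and $n$ from
Lemma~\ref{reduction}. As $G$ is not solvable, $n$ has two odd prime divisors, and
Lemma~\ref{local}(b) provides a prime $p$. From \eqref{inert} we read off three facts.
\begin{itemize}
\item[(i)] $\gcd(p-1,n)\leq2$, and $p$ has even order modulo every divisor of $m$ that
exceeds $2$.
\item[(ii)] If $p$ is odd and $4\mid n$, then $p\equiv3\pmod4$, and every odd prime divisor $s$ of
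$m$ is a square modulo $p$. Indeed $j$ is odd, so $-p$ has odd order modulo $s$ and is a square;
now apply quadratic reciprocity. If $8\mid n$, then $p\equiv7\pmod8$.
\item[(iii)] If $60\mid n$, then $p\equiv59\pmod{60}$. Indeed, $-1$ is not a power of $2$ modulo
$15$, of $3$ modulo $20$, or of $5$ modulo $4$. For the other primes $j$ is odd, which forces
$p\equiv-1$ modulo $3$, $4$ and $5$.
\end{itemize}
We go through the simple groups $G/Z(G)$, using \cite{At} for their orders and multipliers.
The groups $A_5\cong\PSL_2(5)$ and $\PSL_3(2)\cong\PSL_2(7)$, with their covers, fall under
Lemma~\ref{small}.

\smallskip
\emph{Alternating and sporadic groups, and exceptional covers.}
For $A_k$ with $k\geq6$ we have $60\mid n$, and all primes below $p$ divide $n$. This contradicts
(i) and (iii). Now consider the sporadic groups, the Tits group, and the remaining groups of Lie type
with an exceptional multiplier. Except for $J_1$, $G_2(3)$ and ${}^2B_2(8)$, they have $60\mid n$.
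The only prime divisor congruent to $59$ modulo $60$ is then $59$, for the Monster, where $29\mid n$
contradicts (i). For $J_1$, the primes $2,3,5,7,11,19$ have odd order modulo $7,11,11,3,5,3$
respectively. For $G_2(3)$, the primes $2,3,7,13$ have odd order modulo $7,13,3,3$.
For ${}^2B_2(8)$, the primes $2,5,13$ have odd order modulo $7,4,4$, and $-1$ is not a power of $7$
modulo $20$.

So $G$ is a central quotient of some $\bG^\sigma$, and by Lemma~\ref{small} the type of $\bG$ is not
$A_1$ or $A_2$.

\smallskip
\emph{The groups ${}^2B_2(q)$.} Here $2$ has odd order modulo the prime divisors of $q-1$, so $p$ is
odd. The irreducible characters of even degree, namely $q^2$ or $(q-1)\sqrt{q/2}$, take values in
$\Q(\sqrt{-1})$. So $\chi$ is $p$-rational, contrary to Lemma~\ref{local}(b).

\smallskip
In the remaining cases we show that $p$ satisfies the hypotheses of Lemma~\ref{dichotomy}.

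\smallskip
\emph{The groups ${}^2G_2(q)$, $q\geq27$.} As $7\mid n$, and $3$ has odd order modulo the odd prime
divisors of $q-1$, we have $p\geq5$. By (i), $p\equiv2\pmod3$, so $-3$ is not a square modulo $p$.
Since $q$ is an odd power of $3$, this gives $p\nmid q^3+1$. But $|G|=q^3(q^3+1)(q-1)$,
so $p\mid q-1$.

\smallskip
\emph{All other types.} The Sylow $2$-subgroups are nonabelian, so $4\mid n$. For $G_2(q)$ and
${}^3D_4(q)$ we have $168\mid n$. For the others $q(q^4-1)$ divides $|\bG^\sigma|$, and $60\mid n$.
In both cases $p\geq7$ and $p\equiv3\pmod4$. Thus $(p-1)/2$ is odd, exceeds $1$, and by (i) is prime
to $n$. In particular $p\nmid q$, for otherwise $G$ would involve $\PSL_2(p)$.

The prime divisors of $|W|$ form an initial segment of the primes. Each of them divides $n$, because
for an odd prime $s$ dividing $|W|$ the order formula for $\bG^\sigma$ is divisible by $q(q^{s-1}-1)$.
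Hence $(p-1)/2$ is prime to $6|W|$, and $p\nmid|W|$. Again by the order formula, the order of $q$
modulo $p$ divides $6|W|$. Therefore $q\equiv\pm1\pmod p$.

Suppose $q\equiv-1$. Then $q$ is not a square modulo $p$. By (ii), $q$ is even, $2$ is not a square
modulo $p$, and $8\nmid n$. So $G$ is not $G_2(q)$ or ${}^3D_4(q)$, and $q^2+1$ divides
$|\bG^\sigma|$. This number is odd and congruent to $2$ modulo $p$, while by (ii) it is a square
modulo $p$. This contradiction shows that $p\mid q-1$.

\smallskip
By Lemma~\ref{dichotomy}, $\chi$ is $p$-rational or imprimitive. The former is excluded by
Lemma~\ref{local}(b), and the latter by the choice of $\chi$. Theorem~\ref{mainthm} is proved.

\section{Proofs of Theorems~\ref{compthm} and~\ref{formthm}}

We assume GRH in this section. The symbol $\poly$ denotes a quantity bounded by a polynomial in the
length of the input. We freely use the standard polynomial time algorithms for linear algebra over
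$\Z$, LLL reduction, arithmetic of ideals, refining ideals to a coprime base, making an order maximal
at a given prime, and (with random choices, if the prime is large) decomposing a given prime; see
\cite{Le} for background.

We start with the case $d=1$ of Theorem~\ref{formthm}. A \emph{pair} $(\mf a,u)$ consists of a
fractional ideal of $F$ and a totally positive $u\in E$ with $\mf a\overline{\mf a}=(u)$.
The pairs form a group. Let $\cC$ be its quotient by the \emph{principal} pairs
$\langle x\rangle:=((x),x\overline{x})$. By Kronecker's theorem, $\langle x\rangle$ determines $x$ up
to the group $\boldsymbol\mu$ of roots of unity of $F$. Our main tool is \cite[Theorem~1.3]{LS}.

\begin{theorem}[Lenstra and Silverberg]\label{lsthm}
There is a deterministic polynomial time algorithm which decides whether a given pair is principal,
and if so writes it as $\langle x\rangle$. \qed
\end{theorem}

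Every pair can be replaced, in polynomial time, by an equivalent one of length $n^{O(1)}$.
Indeed, the form $\operatorname{Tr}(x\overline{x}/u)$ on $\mf a$ has determinant
$|\operatorname{disc}F|$, so LLL finds $0\neq x\in\mf a$ with
$\operatorname{Tr}(x\overline{x}/u)\leq2^nn$. The pair $(x\mf a^{-1},x\overline{x}/u)$ is integral
and short, and we take its inverse. So we can compute power products in $\cC$ with exponents given
in binary. The same holds in $\Cl(F)$, by the usual reduction of ideals.

\begin{lemma}\label{normlemma}
Given a pair $\pi=(\mf a,u)$, one can find $x\in F$ with $x\overline{x}=u$ in deterministic
polynomial time.
\end{lemma}
\begin{proof}
Consider the homomorphism
\[
\kappa:\Cl(F)\to\cC,\qquad \mf b\mapsto(\mf b/\overline{\mf b},1).
\]
It suffices to find $\mf b$ with $\kappa(\mf b)=[\pi]$, for then Theorem~\ref{lsthm} writes
$(\mf a\overline{\mf b}/\mf b,u)$ as $\langle x\rangle$.

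The map $\kappa$ is onto. In fact the second entry of any pair is a local norm at the infinite places
and at the primes unramified in $F/E$. At most one prime ramifies, so by reciprocity and Hasse's
theorem it is a norm. The pair is therefore equivalent to some $(\mf c,1)$, and
$\mf c=\mf b/\overline{\mf b}$ for the numerator $\mf b$ of $\mf c$.

The first entry of a pair lies in the kernel of the norm $\Cl(F)\to\Cl(E)$, whose order is the
relative class number $h^-$. A pair of the form $((1),u)$ has principal square $\langle u\rangle$.
So $2h^-$ annihilates $\cC$. The formula for $h^-$ as a product of generalised Bernoulli numbers
\cite[Theorem~4.17]{Wa} evaluates it in time $n^{O(1)}$. Write $2h^-=2^ek$ with $k$ odd.

The primes $\mf p_1,\dots,\mf p_s$ of norm at most $12\log^2|\operatorname{disc}F|$ generate $\Cl(F)$,
by \cite{Ba1}. Hence the elements $\gamma_i:=\kappa(\mf p_i)^k$ generate the Sylow $2$-subgroup of
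$\cC$, and $\gamma_0:=[\pi]^k$ equals $\prod_{i\geq1}\gamma_i^{b_i}$ for some integers $b_i$.
Since $[\pi]^2=\kappa(\mf a)$, we can take for $\mf b$ a short ideal in the class of
$\mf a^{(1-k)/2}\prod\mf p_i^{kb_i}$.

To find the $b_i$ we compute the lattices
\[
R_j:=\Bigl\{a\in\Z^{s+1}\Bigm|\prod_i\gamma_i^{2^ja_i}=1\Bigr\},\qquad j=e,e-1,\dots,0,
\]
in Hermite normal form. They contain $2^e\Z^{s+1}$, so their bases are short, and $R_e=\Z^{s+1}$.
The lattice $R_{j-1}$ is the kernel of the map $R_j\to\cC[2]$,
$a\mapsto\prod\gamma_i^{2^{j-1}a_i}$, where $\cC[2]$ is the $2$-torsion subgroup.
So we need only do linear algebra in $\cC[2]$.

For a pair $\tau$ with class in $\cC[2]$, Theorem~\ref{lsthm} gives $y$ with
$\tau^2=\langle y\rangle$. This defines a homomorphism
$\cC[2]\to F^\times/\boldsymbol\mu F^{\times2}$. It is injective, because the group of pairs is
torsion-free. It remains to decide which subproducts of given nonzero algebraic integers
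$y_1,\dots,y_t\in F$, one of them a generator of $\boldsymbol\mu$, are squares. If such a product $y$
is not a square, then $\log|\operatorname{disc}F(\sqrt y)|\leq\poly$. By the effective Chebotarev
theorem \cite{LO}, $y$ is a nonresidue at some prime of norm at most $\poly$ that does not divide
$2y_1\cdots y_t$. The squares thus form the common kernel of polynomially many quadratic residue
symbols.
\end{proof}

For $d>1$ we must produce elements whose factorisation we know. The next lemma is a variant, for very
large boxes, of the ideal sampling of de Boer, Pellet-Mary and Wesolowski \cite{BPW}. The use of small
primes to cancel the residue of the zeta function comes from there as well.

\begin{lemma}\label{sampling}
Let a number field $M$, generators and the norm of a nonzero ideal $\mf s$ of its ring of integers
$O_M$, and an integer $B$ be given. In expected polynomial time one can find $y\in\mf s$, positive at
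all real places, such that the norm of $y\mf s^{-1}$ is a prime number exceeding $B$.
\end{lemma}
\begin{proof}
Let $\nu:=[M:\Q]$, and let $r$ be the residue of $\zeta_M$ at $1$. Take an order $O$ containing the
given generators, with discriminant of absolute value $\Delta\leq e^\poly$. By the estimate
for truncated Euler products in \cite{Ba2}, we can fix $z\leq\poly$, with $z\geq2\nu\log_2\Delta$,
such that $r\prod_{N\mf p\leq z}(1-N\mf p^{-1})$ is bounded by an absolute constant. Let $k$ be the
product of the primes up to $z$, and $\mf m:=k\Delta O_M$. With
$\varphi(\mf m):=|(O_M/\mf m)^\times|$ we then have
\begin{equation}\label{mertens}
r\varphi(\mf m)\ll N\mf m .
\end{equation}

Enlarge $O$ to be maximal at the primes dividing $k$, and let $\mf s_0$ be the $O$-ideal with the given
generators. Find $y_0\in\mf s_0$ with $y_0\mf s^{-1}$ prime to $k$. The set $y_0+k\mf s_0$ is a union of
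cosets of $\mf m\mf s$. Call such a coset \emph{good} if $y\mf s^{-1}$ is prime to $\mf m$ for its
elements $y$. There are at most $\nu\log_2\Delta$ primes dividing $\mf m$ but not $k$, and each spoils a
proportion at most $1/z$ of the cosets. So at least half of the cosets are good.

Let $\omega_1,\dots,\omega_\nu$ be a $\Z$-basis of $k\mf s_0$. Choose a positive integer
$t\in k\mf s_0$ so large that on the box $\Omega:=t+\sum_i[-1,1]\omega_i$ in $M_\R:=M\otimes\R$ all
archimedean coordinates lie within $t/4$ of $t$. For a large integer $X$, the algorithm draws
\begin{equation}\label{draw}
y=y_0+Xt+\sum_ia_i\omega_i,\qquad a_i\in\Z,\quad|a_i|\leq X,
\end{equation}
uniformly at random, until $y$ has the required properties. We show that for a suitable
$X\leq e^\poly$ a draw succeeds with probability at least $1/\poly$.

Give $M_\R$ the measure $d\xi$ for which $O_M$ has covolume $1$. A product of one-variable bump
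functions gives a smooth $f:M_\R\to[0,1]$ with $\int f\geq\frac12\operatorname{vol}\Omega$, supported
in the concentric box smaller than $\Omega$ by the factor $1-1/(4\nu)$, whose derivatives of order up
to $2\nu+4$ are bounded by $e^\poly$. Let $\Lambda$ be the von Mangoldt function of $M$. We claim that
for every good coset $Y$,
\begin{equation}\label{count}
\sum_{y\in Y}\Lambda(y\mf s^{-1})f(y/X)
=\frac{X^\nu\int f}{r\varphi(\mf m)N\mf s}+O(X^{3\nu/4}e^\poly),
\end{equation}
where $\poly$ does not depend on $X$.

Let $C$ be the id\`ele class group of $M$, modulo the finite unit id\`eles congruent to $1$ modulo
$\mf m$. The map $M_\R^\times\to C$ is a local isomorphism. We use the Haar measure on $C$ that is
locally $d\xi/|N\xi|$. By the class number formula, its image under the id\`ele norm $|\cdot|$ is
$r\varphi(\mf m)\,dx/x$. An ideal $\mf b$ prime to $\mf m$ has a class $[\mf b]\in C$, of norm
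$1/N\mf b$. Let $c$ be a finite id\`ele that generates $\mf s$ and agrees with a fixed element of $Y$ at
the primes dividing $\mf m$. The $y\in Y$ with $y\mf s^{-1}=\mf b$ are exactly the points of
$M_\R^\times$ that map to $(c[\mf b])^{-1}$. So, by Fourier inversion on $C$, the sum in \eqref{count}
equals
\[
\int\hat f(\psi)\,\psi(c)\sum_{\mf b}\Lambda(\mf b)\psi([\mf b])\,d\psi,\qquad
\hat f(\psi):=\int f(\xi/X)\psi(\xi)\frac{d\xi}{|N\xi|}.
\]
Here $\psi=\eta|\cdot|^2$, with $\eta$ running over the unitary dual of $C$. This dual is a union of
lines $\{\eta|\cdot|^{i\tau}\}$, each with Plancherel measure $d\tau/(2\pi r\varphi(\mf m))$.
The inner sum is $-L'/L$ for a Hecke $L$-function.

Move each line to $\psi=\eta|\cdot|^{3/4}$. By GRH the only pole crossed is at $\psi=|\cdot|$, and it
contributes the main term. Let $\|\eta\|$ be the norm of the differential of $\eta$ at $1\in
M_\R^\times$. On the new lines,
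\[
|L'/L|\ll\log(\Delta N\mf m)+\nu\log(2+\|\eta\|),\qquad
|\hat f(\psi)|\leq X^{3\nu/4}e^\poly(1+\|\eta\|)^{-\nu-2},
\]
by \cite[Proposition~5.7]{IK} and by partial integration respectively. Finally, for $T\geq1$ the set
$\{\|\eta\|\leq T\}$ has measure at most $e^\poly T^\nu$. To see this, apply Plancherel's theorem to
the indicator function of the ball of radius $1/(10T)$ about $1$. Its transform has absolute value at
least half the volume of the ball on this set. The ball embeds in $C$, since a unit $u\neq1$ has
$|N(u-1)|\geq1$. These three bounds prove \eqref{count}.

Sum \eqref{count} over the good cosets. Since $\operatorname{vol}\Omega$ is $2^\nu$ times the covolume
of $k\mf s_0$, the main terms add up to at least $\frac14(2X)^\nu N\mf m/(r\varphi(\mf m))$, which is
$\gg(2X)^\nu$ by \eqref{mertens}. Distinct $y\in X\Omega$ generate distinct ideals, as their quotient
is within $2/3$ of $1$ at every place. So ideals whose norm is not prime contribute
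$O(X^{3\nu/4}e^\poly)$. Now take $\log X$ to be a large enough polynomial. Then the error terms are
negligible, and every $y$ that has been counted is of the form \eqref{draw}, is positive at the real
places, and has $N(y\mf s^{-1})>B$. Each term is at most $\poly$, and there are $(2X+1)^\nu$ possible
draws. The lemma follows.
\end{proof}

From now on $n$ is neither a prime power nor twice one. Then $F/E$ is unramified at all finite primes,
and $F=E(\vartheta)$ for a unit $\vartheta$ with $\overline\vartheta=-\vartheta$. One can take
$\vartheta=\sqrt{-1}$ if $4\mid n$, and $\vartheta=\zeta_n-\zeta_n^{-1}$ otherwise. Put
$\theta:=\vartheta^2$, and write $|x|^2:=x\overline{x}$.

\begin{lemma}\label{binary}
Given totally positive $a,b\in E$, one can find $\alpha,\beta\in F$ with
$a|\alpha|^2+b|\beta|^2=1$ in expected polynomial time.
\end{lemma}
\begin{proof}
We may assume $a$ and $b$ integral. Compute pairwise coprime ideals $\mf c_i$ of $E$ such that $(a)$
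and $(b)$ are products of their powers. In each use of Lemma~\ref{sampling} we take $B=N(ab)$.
First find $D\in E$ with $(D)=\mf q_0\prod\mf c_i$, where the prime $\mf q_0$ does not divide $ab$.
Then $M_1:=E(\sqrt D)$ and $M_2:=E(\sqrt{\theta D})$ are quadratic extensions of $E$. The ideals
$(\mf c_i,\sqrt D)$ of $M_1$ and $(\mf c_i,\sqrt{\theta D})$ of $M_2$ have square $\mf c_i$, and so have
relative norm $\mf c_i$. Multiplying them we get ideals $\mf s_1$ of $M_1$ and $\mf s_2$ of $M_2$, of
relative norms $(a)$ and $(b)$.

Apply Lemma~\ref{sampling} to $\mf s_1$, obtaining $u_1+u_2\sqrt D$. Then $(u_1^2-Du_2^2)/a$ is a
totally positive generator of a prime $\mf q\nmid a$ of $E$, of known prime norm. In particular
$u_2\neq0$. By Artin reciprocity $\mf q$ splits in $F$. We compute a prime above it, and
Lemma~\ref{normlemma} gives $x_1\in F$ as below. The same procedure for $\mf s_2$ gives $v_1,v_2\in E$
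and $x_2\in F$:
\[
u_1^2-Du_2^2=a|x_1|^2,\qquad v_1^2-\theta Dv_2^2=b|x_2|^2 .
\]
Multiply these equations by $-\theta v_2^2$ and $u_2^2$ and add them. The terms with $D$ cancel,
leaving
\[
a|\vartheta v_2x_1|^2+b|u_2x_2|^2=u_2^2v_1^2-\theta u_1^2v_2^2=|u_2v_1+\vartheta u_1v_2|^2 .
\]
The left side is not zero, so we can divide by the right side.
\end{proof}

To finish the proof of Theorem~\ref{formthm}, let $D_1,\dots,D_d$ be the leading principal minors of
$\Sigma$. Gram--Schmidt orthogonalisation takes $\Sigma$ to
$\operatorname{diag}(D_1,D_2/D_1,\dots,D_d/D_{d-1})$. For $i=2,\dots,d$ apply Lemma~\ref{binary} to
$a=D_{i-1}$ and $b=D_i/D_{i-1}$. The matrix
\[
\begin{pmatrix}\alpha&-b\overline\beta\\ \beta&a\overline\alpha\end{pmatrix}
\]
takes $\operatorname{diag}(a,b)$ to $\operatorname{diag}(1,D_i)$. The inputs of these $d-1$ steps do not
depend on each other's outputs, so all lengths stay polynomial. Their composite takes $\Sigma$ to
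$\operatorname{diag}(1,\dots,1,\det\Sigma)$, and Lemma~\ref{normlemma} deals with the last entry.

\medskip
It remains to deduce Theorem~\ref{compthm}. Solving linear equations gives the invariant Hermitian
matrix $\Sigma$ with $\Sigma_{11}=1$, and it is positive. If $d$ is odd, apply Theorem~\ref{formthm} to
$(\det\Sigma)\Sigma$, with $\mf a=(\det\Sigma)^{(d+1)/2}$.

Let $d$ be even. Choose words of length less than $d^2$ in the generators, including the empty word,
that form a basis of $M_d(F)$. Let $A_0$ be their span over $\Z[\zeta_n]$. Character values are
integral, so the span $A$ of $\rho(G)$ lies between $A_0$ and its dual for the trace form. The index
of $A_0$ in its dual is at most $e^\poly$. Hence closing $A_0$ under multiplication by the generators
yields $A$ in polynomially many steps. For a nonzero vector $v$ we get an invariant lattice $\cL=Av$.
Lemma~\ref{local}(a) now gives an ideal $\mf a$ with $\mf a\overline{\mf a}=(\det\Sigma)$ away from $n$.
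By Theorem~\ref{mainthm}, $\det\Sigma\in\cN$. So $\mf a$ can be corrected at the primes dividing $n$ to
make this equality hold everywhere, and Theorem~\ref{formthm} provides $Q$.

\section{Related work and remarks}

Theorem~\ref{mainthm} is the unitary companion of the theorem of \cite{Pa}, which, as reported there,
was found independently by Guralnick and Navarro. Rumynin and Taylor \cite{RT} treat realisability of
antilinear representations over cyclotomic fields. Determinants of invariant forms over the character
field are studied by Nebe and Parker \cite{NP}, and in the Hermitian case by Nebe \cite{Ne}.
The restriction argument ($*$), and the fact that only divisors of $|G|$ can obstruct, belong to that
theory. I am not aware of an earlier statement of Theorem~\ref{mainthm}.

Lemma~\ref{local}(b) alone gives unitary matrices whenever no prime divisor of $n$ satisfies
\eqref{inert}, and so always over a suitable larger cyclotomic field. The classification is used
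only to reach Brauer's field itself, and it would be good to avoid it. An argument by induction
theorems, as in \cite{Pa}, meets the following difficulty. In the representation of
$\SL_2(3)$ in $\SU(2)$, unit eigenvectors $v$ and $w$ of elements of orders $3$ and $4$ have
$|(v,w)|^2=(1\pm1/\sqrt3)/2$. This number has odd valuation at the inert prime $(\sqrt3)$, so it is not
a norm from $\Q(\zeta_{12})$. Thus no single invariant form has orthonormal bases over $F$ on the weight
spaces of all subgroups.

General methods for norm equations, and for descending representations, go through $S$-units
\cite{Si,Fi}. In unbounded degree these are known to run in polynomial time on a quantum computer
\cite{BS}, but not on a classical one. Theorem~\ref{lsthm} grew out of an algorithm of Gentry and
Szydlo \cite{GS}. That algorithm was applied to \eqref{normeq} in \cite{HS,Ki}, where $x$ is sought in a
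given order, by testing candidates for the ideal $(x)$. The point of Lemma~\ref{normlemma} is to
construct a fractional ideal that passes the test.

Whether Brauer's theorem holds over the ring $\Z[\zeta_n]$ is not settled here. It does for solvable
groups \cite{CRW}, and Knapp and Schmid \cite{KS} reduced that question to quasisimple groups, in the
spirit in which Lemma~\ref{reduction} reduces ours.

\end{document}
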